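\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,allcolors=blue!80!black]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{exam}[defn]{Example}
\newtheorem{question}{Question}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thrm}[defn]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\Sal}{\operatorname{Sal}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\lk}{\operatorname{lk}}

\title{Which right angled Artin groups attain the cap bound?}
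\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyd, Kastenholz and Mutanguha conjectured that the minimal genus of a second homology class of a right angled Artin group (RAAG) is always half the rank of its cap product matrix, and proved this for complete graphs, trees and complete bipartite graphs. We determine exactly which graphs have this property: they are those that avoid two explicit types of cycle. In particular, the conjecture is false, already for the pentagon. We also construct classes whose matrix has rank four and whose minimal genus grows like the square root of the number of vertices. Finally, we show that disjoint unions of tori need not realise the minimal genus in a product of three free groups.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about surfaces of least genus in right angled Artin groups. Homology has integer coefficients unless we say otherwise. Given a group $G$ and $\al\in H_2(G)$, the \emph{minimal genus} $\gen(\al)$ is the least genus of a closed oriented surface that maps to $BG$ with fundamental class going to $\al$. The surface may be disconnected, in which case we add up the genera of its components.

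A finite simple graph $\G$ defines a right angled Artin group, or RAAG, $A_\G$. It has one generator for each vertex, and adjacent generators commute. A class $\al\in H_2(A_\G)$ amounts to an integer label on each oriented edge, and these labels form a skew-symmetric matrix $M_\al$, the \emph{connection matrix}. Boyd, Kastenholz and Mutanguha \cite{BKM} identified $M_\al$ with the map $\al\cap-\colon H^1(A_\G)\to H_1(A_\G)$ and deduced the \emph{cap product inequality}
\begin{equation}\label{eq-cap}
\gen(\al)\geq \tfrac12\rk(M_\al).
\end{equation}
The right-hand side is called the \emph{cap bound}. We say that $\G$ is \emph{sharp} if \eqref{eq-cap} is an equality for all $\al\in H_2(A_\G)$.

\subsection{Results}
Theorems A and B of \cite{BKM} show that complete graphs, trees and complete bipartite graphs are sharp, and the authors conjecture that every graph is. We know of no later progress on this conjecture. We address two questions.

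\begin{question}\label{q-which}
Which graphs are sharp?
\end{question}
\begin{question}\label{q-far}
Is the minimal genus at least bounded by a function of the cap bound?
\end{question}

Recall that a \emph{chord} of a cycle in $\G$ is an edge of $\G$ joining two non-consecutive vertices of the cycle. We call a cycle \emph{obstructing} if it has one of the following types.
\begin{itemize}
\item \emph{Odd type:} its length is odd and at least five, and one of its vertices lies on all of its chords.
\item \emph{Even type:} two of its vertices divide it into two arcs, each of odd length at least three, and no chord joins the interior of one arc to the interior of the other.
\end{itemize}
In both types there may be no chords at all. Our main result answers Question~\ref{q-which} completely.

\begin{thmA}
A finite simple graph is sharp if and only if it has no obstructing cycle.
\end{thmA}

The condition can be checked in polynomial time (Remark~\ref{rem-algorithm}). It holds for the three families above, for all complete multipartite graphs, and for all graphs with at most four vertices. It fails for the graphs in Figure~\ref{fig-graphs}, so the conjecture is false. Explicitly, the class in the pentagon with consecutive labels $2,1,2,1,1$ has cap bound two and minimal genus three.

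\begin{figure}[ht]
\begin{tikzpicture}[thick,scale=.8]
\foreach \s/\name in {0/pentagon,3.6/house,7.2/gem}{
 \begin{scope}[shift={(\s,0)}]
 \draw (90:1)--(162:1)--(234:1)--(306:1)--(18:1)--cycle;
 \foreach \t in {90,162,234,306,18} \filldraw (\t:1) circle (.07);
 \node at (0,-1.7) {\name};
 \end{scope}}
\node at (126:1.1) {$1$}; \node at (198:1.1) {$2$}; \node at (270:1.1) {$1$};
\node at (342:1.1) {$2$}; \node at (54:1.1) {$1$};
\begin{scope}[shift={(3.6,0)}] \draw (162:1)--(18:1); \end{scope}
\begin{scope}[shift={(7.2,0)}] \draw (234:1)--(90:1)--(306:1); \end{scope}
\begin{scope}[shift={(10.8,0)}]
\draw (-1.1,-.6) rectangle (1.1,.6); \draw (0,-.6)--(0,.6);
\foreach \x in {-1.1,0,1.1} \foreach \y in {-.6,.6} \filldraw (\x,\y) circle (.07);
\node at (0,-1.7) {domino};
\end{scope}
\end{tikzpicture}
\caption{The outer cycle of each graph is obstructing. The edges of the pentagon are oriented cyclically.}
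\label{fig-graphs}
\end{figure}

A graph is \emph{distance-hereditary} if each of its full (that is, induced) paths is a shortest path between its endpoints. For triangle-free graphs the answer can be phrased in these terms, and the statement about tori in \cite[Theorem B]{BKM} extends as well.

\begin{thmB}
A triangle-free graph $\G$ is sharp if and only if it is distance-hereditary. In that case every class in $H_2(A_\G)$ has a minimal genus representative that is a disjoint union of tori.
\end{thmB}

Classes with $\rk(M_\al)=2$ have minimal genus one \cite[Theorem D]{BKM}. At the next possible rank, the answer to Question~\ref{q-far} is already negative.

\begin{thmC}
For each $N\geq2$, there are a bipartite graph $\G$ with $2N$ vertices and a class $\al\in H_2(A_\G)$ with $\rk(M_\al)=4$ such that, for all integers $m\neq0$,
\[
\tfrac13\bigl(2\sqrt N+1\bigr)\leq\gen(m\al)\leq 2\lceil\sqrt N\,\rceil .
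\]
\end{thmC}

The minimal genus in Theorem A cannot always be realised by tori. It is asked in \cite[Section 1.2]{BKM} whether tori suffice when the RAAG has no hyperbolic surface subgroup, and whether a minimal genus representative other than a union of tori can be $\pi_1$-injective. We settle both questions.

\begin{thmD}
Each of the following RAAGs has a class of minimal genus two that is not representable by two tori:
\begin{enumerate}
\item $F_2\times F_2\times F_2$, which has no hyperbolic surface subgroup;
\item the hexagon RAAG, where the class has a $\pi_1$-injective representative of genus two.
\end{enumerate}
\end{thmD}

\subsection{Future directions and context}
We describe maps to a RAAG by labelled curves, as Crisp and Wiest did \cite{CW}; see also Crisp, Sageev and Sapir \cite{CSS}. The surface subgroup in Theorem D(2) is of a known kind \cite{SDS,CW}, and we only add an observation about its homology class.

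Representing a class by $\frac12\rk(M_\al)$ tori is an integral version of a problem in matrix theory. Over a field, Johnson and Miller \cite{JM} studied decompositions into rank one matrices with a prescribed zero pattern, and were led to chordal bipartite graphs. Gregory, Vander Meulen and Shader \cite{GVS} studied the skew-symmetric analogue. Our row reduction (Lemma~\ref{lem-pivot}) is an integral form of the Gaussian elimination familiar from that subject. The minimal genus problem has a different answer. The domino is chordal bipartite but not sharp, while Theorem D(1) gives a sharp graph that needs surfaces other than tori. The parameter count in Theorem C is modelled on lower bounds for the nonnegative rank due to Fiorini, Rothvo\ss\ and Tiwary \cite{FRT} and to Shitov \cite{Shitov}, who treated the matrices $((a_i-a_j)^2)$.

Two problems are left open. We do not know whether the minimal genus is computable for arbitrary RAAGs. Also, the obstructions in Theorem A are arithmetic, and one may ask for which graphs every class has a non-zero multiple attaining the cap bound. By Theorem C, not all graphs have this property.

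\subsection{Outline}
Section~\ref{sec-prelim} translates the problem into one about curves and fixes our terminology for graphs. In Section~\ref{sec-sharp} we show that graphs without obstructing cycles are sharp. Section~\ref{sec-obstruct} proves the converse, and with it Theorems A and B. We prove Theorem C in Section~\ref{sec-four} and Theorem D in Section~\ref{sec-examples}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Right angled Artin groups and curves}
Let $\G$ have vertex set $V$. The \emph{Salvetti complex} $\Sal_\G\subseteq(S^1)^V$ consists of the points whose coordinates differing from the basepoint $*$ are indexed by a clique. It is a classifying space for $A_\G$. If $v^*\in H^1(A_\G)$ is the class of the $v$-th coordinate, then
\[
(M_\al)_{v,w}=\langle v^*\cup w^*,\al\rangle .
\]
The map $\al\mapsto M_\al$ identifies $H_2(A_\G)$ with the skew-symmetric integer matrices whose non-zero entries lie on edges of $\G$; see \cite[Section 2]{BKM}.

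A \emph{multicurve} is a smooth closed oriented $1$-submanifold, possibly empty, of a surface. We write $u\cdot u'$ for the intersection form, and $\Sigma_g$ for the closed connected oriented surface of genus $g$.

\begin{lem}\label{lem-curves}
A class $\al\in H_2(A_\G)$ is representable by a closed oriented surface $\Sigma$ if and only if there are multicurves $C_v\subset\Sigma$, for $v\in V$, such that
\begin{enumerate}
\item $C_v\cap C_w=\emptyset$ whenever $v$ and $w$ are distinct and non-adjacent; and
\item the classes $u_v=[C_v]$ satisfy $u_v\cdot u_w=(M_\al)_{v,w}$ for all $v,w$.
\end{enumerate}
\end{lem}
\begin{proof}
A map $\Sigma\to\Sal_\G$ is a family of maps $f_v\colon\Sigma\to S^1$ for which the open sets $U_v=f_v^{-1}(S^1\setminus\{*\})$ of distinct non-adjacent vertices are disjoint. Given such a family, approximate $f_v$ by a smooth map and let $C_v\subset U_v$ be the preimage of a regular value near the antipode of $*$. Conversely, given the multicurves, let $f_v$ wrap each fibre of a thin tubular neighbourhood of $C_v$ once around $S^1$ and be constant elsewhere. In both cases $C_v$ is Poincar\'e dual to the pullback of $v^*$, so intersection numbers compute the connection matrix.
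\end{proof}

Taking connected sums shows that $\al$ is always representable by $\Sigma_{\gen(\al)}$. Disjoint unions show that $\gen$ is subadditive. If $\Delta$ is a full subgraph of $\G$, then $A_\Delta$ is a retract of $A_\G$, so a class of $A_\Delta$ has the same minimal genus in both groups. Thus full subgraphs of sharp graphs are sharp.

For $\xi,\zeta\in\Z^V$, let $\xi\wedge\zeta$ be the matrix with entries $\xi_v\zeta_w-\zeta_v\xi_w$. The next lemma appears in \cite[Section 4.1]{BKM}.

\begin{lem}\label{lem-torus}
If each vertex in the support of $\xi$ is adjacent to each vertex in the support of $\zeta$, then $\xi\wedge\zeta$ is the connection matrix of a class representable by a torus.
\end{lem}
\begin{proof}
Let $a,b$ be simple closed curves on a torus with $a\cdot b=1$. Apply Lemma~\ref{lem-curves} to parallel copies of $a$ and $b$ with $u_v=\xi_va+\zeta_vb$.
\end{proof}

We use three standard facts about $\Sigma_g$ \cite{FM}. A non-zero class in $H_1(\Sigma_g)$ is represented by a simple closed curve if and only if it is primitive. Disjoint simple closed curves have connected complement if and only if their classes are linearly independent. For $g\geq2$, disjoint essential simple closed curves fall into at most $3g-3$ isotopy classes.

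\subsection{Graphs}
The \emph{link} $\lk(v)$ is the set of neighbours of $v$. A set of vertices is \emph{independent} if it spans no edge. We write $P_4$ for the path on four vertices and $2K_2$ for the disjoint union of two edges. Adding to $P_4$ a vertex adjacent to both endpoints produces a pentagon, a house or a gem. We need two classical results.

\begin{thrm}[Seinsche \cite{Seinsche}]\label{thm-seinsche}
A graph with at least two vertices and no full $P_4$ is disconnected or is the join of two non-empty graphs.
\end{thrm}

\begin{thrm}[Bandelt--Mulder \cite{BM}]\label{thm-BM}
A graph is distance-hereditary if and only if it has no full subgraph that is a house, a gem, a domino, or a cycle of length at least five.
\end{thrm}

Each graph listed in Theorem~\ref{thm-BM} has an obstructing cycle. Hence a graph without obstructing cycles is distance-hereditary.

\section{Graphs attaining the cap bound}\label{sec-sharp}
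We first give two ways of reducing a graph. We then treat graphs with no full $2K_2$, and finally show that these steps handle every graph without obstructing cycles.

\subsection{Two reductions}
\begin{lem}\label{lem-pivot}
Let $M$ be a skew-symmetric integer matrix indexed by $V$, whose row $x$ is $d\xi$ with $d\neq0$ and $\xi$ primitive. Choose $k\in\Z^V$, supported in the support of $\xi$, with $\sum_yk_y\xi_y=1$. Put $\zeta_w=\sum_yk_yM_{y,w}$. Then $M'=M-\xi\wedge\zeta$ has zero row $x$, and $\rk(M')=\rk(M)-2$.
\end{lem}
\begin{proof}
We have $\xi_x=0$, $\zeta_x=-d$ and $\sum_yk_y\zeta_y=k^TMk=0$. It follows that the basis vector $e_x$ and the vector $k$ lie in $\ker M'$. They are independent modulo $\ker M$, because $e_x^TMk=d\neq0$. Also $\ker M\subseteq\ker M'$, since $\xi$ and $\zeta$ lie in the rational row space of $M$. So the rank drops by at least two, and it drops by at most $\rk(\xi\wedge\zeta)=2$.
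\end{proof}

\begin{lem}\label{lem-twins}
Suppose that all neighbours of a vertex $x$ have the same link, and let $\al\in H_2(A_\G)$. Then either $\al$ comes from $\G-x$, or $\al=\al'+\tau$, where $\al'$ comes from $\G-x$, $\rk(M_{\al'})=\rk(M_\al)-2$, and $\tau$ is representable by a torus. In particular, if $\G-x$ is sharp, then so is $\G$.
\end{lem}
\begin{proof}
If row $x$ of $M_\al$ is non-zero, apply Lemma~\ref{lem-pivot}. The vector $\xi$ is supported on $\lk(x)$, and $\zeta$ is supported on the common link of the vertices of $\lk(x)$. So Lemma~\ref{lem-torus} applies to $\xi\wedge\zeta$.
\end{proof}

\begin{lem}\label{lem-cut}
Suppose that $\G$ is the union of two sharp full subgraphs $\G_1,\G_2$ with at most one vertex in common. Then $\G$ is sharp.
\end{lem}
\begin{proof}
Write $\al=\al_1+\al_2$ with $\al_i$ coming from $\G_i$. If the subgraphs are disjoint, then the rank is additive and the claim follows from subadditivity of $\gen$. Otherwise, let $z$ be the common vertex and let $\beta_i$ be the restriction of $\al$ to $\G_i-z$. Deleting row and column $z$ from $M_\al$ leaves $B=M_{\beta_1}\oplus M_{\beta_2}$. Let $r$ be row $z$ of $M_\al$ without its diagonal entry.

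If $r$ is not in the rational row space of $B$, then $\rk(M_\al)\geq\rk(B)+2$, as both ranks are even. The class $\al-\beta_1-\beta_2$ is supported on edges at $z$, so Lemma~\ref{lem-torus} gives
\[
\gen(\al)\leq\gen(\beta_1)+\gen(\beta_2)+1\leq\tfrac12\rk(M_\al).
\]
If $r=c^TB$ for a rational vector $c$, then $c^TBc=0$ shows that row $z$ of $M_\al$ is a combination of the other rows. So $\rk(M_\al)=\rk(B)$. The same argument in each block gives $\rk(M_{\al_i})=\rk(M_{\beta_i})$, and hence $\gen(\al)\leq\gen(\al_1)+\gen(\al_2)=\frac12\rk(M_\al)$.
\end{proof}

\subsection{Graphs with no full $2K_2$}
Here we construct surfaces directly. A \emph{non-separating system} on $\Sigma_g$ is a finite, possibly empty, set of disjoint oriented simple closed curves whose union has connected complement. Subsets of such a system are again non-separating.

\begin{lem}\label{lem-flexible}
Let $Y$ be a graph with no full $P_4$ or $2K_2$, and let $K$ be a non-separating system on $\Sigma_g$. For each vertex $y$, let $u_y\in H_1(\Sigma_g)$ be orthogonal to all curves of $K$. Suppose that $u_y\cdot u_{y'}=0$ for non-adjacent $y,y'$. Then there are finite sets of curves $S_y$ such that $u_y$ lies in the integral span of $S_y$, and $K\cup\bigcup_{y\in I}S_y$ is a non-separating system for every independent set $I$.
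\end{lem}
\begin{proof}
We induct on the number of vertices, the empty graph being trivial. If $Y$ is a join of two non-empty graphs, then every independent set lies in one factor, and we treat the factors separately.

Otherwise $Y$ is a single vertex or is disconnected, by Theorem~\ref{thm-seinsche}. At most one component contains an edge, so there is an isolated vertex $y$. Cut along $K$ and cap off the boundary with discs. The result is a connected closed surface with first homology $K^\perp/\langle K\rangle$. If $u_y$ vanishes in this quotient, put $K'=K$. If not, its image is a non-zero multiple of a non-separating simple closed curve $\gamma$, which we may take to miss the discs, and we put $K'=K\cup\{\gamma\}$.

In both cases $K'$ is a non-separating system whose span contains $u_y$. Every other $u_{y'}$ is orthogonal to $K$ and to $u_y$, and therefore to $K'$. Set $S_y=K'$ and apply the induction hypothesis to $Y-y$ and $K'$.
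\end{proof}

\begin{defn}
A \emph{model} for $\al\in H_2(A_\G)$ on $\Sigma_g$ assigns to each vertex $v$ a finite set $S_v$ of curves and a class $u_v$ in the integral span of $S_v$, such that
\begin{enumerate}
\item $u_v\cdot u_w=(M_\al)_{v,w}$ for all $v,w$; and
\item $\bigcup_{v\in I}S_v$ is a non-separating system for every independent set $I$.
\end{enumerate}
A curve may belong to several of the sets $S_v$.
\end{defn}

Given a model, represent each $u_v$ by nearby parallel copies of the curves in $S_v$, using different copies for different vertices. Lemma~\ref{lem-curves} then gives $\gen(\al)\leq g$. We will need the non-separating condition in order to redraw some of the curves during an induction.

\begin{prop}\label{prop-core}
Suppose that $\G$ has no full $2K_2$, pentagon, house or gem. Then every $\al\in H_2(A_\G)$ has a model on $\Sigma_g$ with $g=\frac12\rk(M_\al)$. In particular, $\G$ is sharp.
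\end{prop}
\begin{proof}
We induct on the number of vertices, starting with the empty graph and the sphere. Choose a vertex $x$ whose link $Y$ is minimal under inclusion. If row $x$ of $M=M_\al$ is zero, take a model for $\G-x$ and set $S_x=\emptyset$ and $u_x=0$. So assume that this row is non-zero. In particular, $Y\neq\emptyset$.

\smallskip
\textbf{Claim:} A vertex $w\notin Y\cup\{x\}$ is adjacent to all of $Y$ or to none of it.

\emph{Proof of claim.} Suppose that $w$ is adjacent to $y\in Y$ but not to $y'\in Y$. By minimality, $w$ has a neighbour $t\notin Y$, and $t\neq x$ since $w\notin Y$. The edges $\{x,y'\}$ and $\{w,t\}$ do not form a full $2K_2$, so $y'$ is adjacent to $t$. Then $x,y',t,w$ is a full path and $y$ is adjacent to both of its endpoints. This gives a pentagon, house or gem, and the contradiction proves the claim.

\smallskip
Thus $V=\{x\}\sqcup Y\sqcup Z\sqcup T$, where the vertices of $Z$ are adjacent to all of $Y$ and those of $T$ to none of it. The set $T$ is independent, since an edge in $T$ and an edge at $x$ would form a full $2K_2$. The graph spanned by $Y$ has no full $P_4$, since adding $x$ would give a gem.

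Let $\G'$ be obtained from $\G-x$ by making $Y$ a clique. We check that $\G'$ satisfies the hypothesis. Any two vertices of $Y$ are adjacent in $\G'$ and have the same other neighbours. The pentagon, house and gem have no such pair of vertices. So a full copy of one of them in $\G'$ would meet $Y$ at most once, and would be a full subgraph of $\G$. A new full $2K_2$ would have one edge in $Y$ and the other in $T$, which is impossible.

Write $M=M'+\xi\wedge\zeta$ as in Lemma~\ref{lem-pivot}. The vector $\xi$ is supported on $Y$, and $\zeta$ vanishes on $T$. Hence $M'$, with its zero row and column $x$ deleted, is a connection matrix for $\G'$ of rank $2g-2$. By induction it has a model $(S'_v,u'_v)$ on $\Sigma_{g-1}$. Form the connected sum with a torus at a disc missing all the curves. Let $a,b$ be simple closed curves in the torus summand with $a\cdot b=1$. Put $u'_x=0$ and
\[
u_v=u'_v+\xi_va+\zeta_vb\qquad(v\in V).
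\]
Then $u_v\cdot u_w=M_{v,w}$. For vertices outside $Y$, set
\[
S_x=\{b\},\qquad S_z=S'_z\cup\{b\}\quad(z\in Z),\qquad S_t=S'_t\quad(t\in T).
\]
These sets span the required classes.

We now discard the curves $S'_y$ for $y\in Y$ and draw new ones. As $T$ is independent, $K=\bigcup_{t\in T}S_t$ is a non-separating system. For $y\in Y$ and $t\in T$, the set $S'_y\cup S'_t$ consists of disjoint curves, so $u'_y$ is orthogonal to every curve of $K$. These curves miss the torus summand, so the same is true of $u_y$. If $y,y'\in Y$ are non-adjacent in $\G$, then $u_y\cdot u_{y'}=M_{y,y'}=0$. We can therefore apply Lemma~\ref{lem-flexible} to $K$ and the full subgraph of $\G$ on $Y$. This provides the sets $S_y$.

Finally, let $I$ be independent in $\G$. If $I$ meets $Y$, then $I\subseteq Y\cup T$, and its curves form a non-separating system by Lemma~\ref{lem-flexible}. If $I$ misses $Y$, then $I\setminus\{x\}$ is independent in $\G'$. In this case the curves of $I$ consist of a non-separating system from $\Sigma_{g-1}$, possibly together with $b$, and so are again non-separating.
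\end{proof}

\subsection{The general case}
The next two lemmas find a vertex to which Lemma~\ref{lem-twins} applies. The first uses the distance layers studied in \cite{BM}.

\begin{lem}\label{lem-layers}
Let $\Delta$ be a connected bipartite distance-hereditary graph with at least one edge, and let $z$ be a vertex. Among the vertices farthest from $z$, there is one whose neighbours all have the same link.
\end{lem}
\begin{proof}
Let $L_0,\dots,L_k$ be the sets of vertices at distance $0,\dots,k$ from $z$. Each is independent. If $k=1$ the claim is clear, so let $k\geq2$.

Suppose that $y,y'\in L_{k-1}$ have a common neighbour $x\in L_k$. Then they have the same neighbours in $L_{k-2}$. Indeed, if $w\in L_{k-2}$ were adjacent to $y$ but not to $y'$, a shortest path from $z$ to $w$ followed by $y,x,y'$ would be a full path of length $k+1$ from $z$ to $y'$.

Now choose $x\in L_k$ whose link is minimal among links of vertices of $L_k$, and let $y,y'\in\lk(x)$. Suppose that $w\in L_k$ is adjacent to $y$ but not to $y'$. By minimality, $w$ has a neighbour $t\notin\lk(x)$, and then $y',x,y,w,t$ is a full path of length four. By the previous paragraph, $y'$, $y$ and $t$ have the same neighbours in $L_{k-2}$, so $y'$ and $t$ are at distance two. This contradiction shows that $\lk(y)=\lk(y')$.
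\end{proof}

\begin{lem}\label{lem-separator}
Let $\G$ be a $2$-connected graph with no obstructing cycle. If $\G$ contains a full $2K_2$, then it has a vertex whose neighbours all have the same link.
\end{lem}
\begin{proof}
Among the sets of vertices that avoid the two edges of the $2K_2$ and separate them, choose a minimal one, $Z$. Let $P$ and $Q$ be the components of $\G-Z$ containing these edges. By minimality, every vertex of $Z$ has neighbours in both $P$ and $Q$. By $2$-connectivity, $|Z|\geq2$.

\smallskip
\textbf{Claim:} A vertex of $P$ or $Q$ with a neighbour in $Z$ is adjacent to all of $Z$.

\emph{Proof of claim.} Suppose that $p\in P$ is adjacent to $z\in Z$ but not to $z'\in Z$. Take a shortest path from $p$ to $z'$ in $P\cup\{z'\}$. Continue it by a shortest path in $Q\cup\{z'\}$ from $z'$ to the set $Q\cap\lk(z)$, ending at a vertex $q$. The result is a full path of length at least three. But $p$ and $q$ are both adjacent to $z$, and $\G$ is distance-hereditary. This proves the claim for $P$, and the case of $Q$ is symmetric.

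\smallskip
Fix $z\in Z$, and suppose that $P\cup\{z\}$ contains an odd cycle $O$. We show that $P$ contains a path with an even number of vertices whose endpoints are adjacent to all of $Z$. If $z\in O$, take $O-z$. Otherwise, Menger's theorem gives two disjoint paths from $O$ to $Z$, each meeting $O$ and $Z$ only at its endpoints. Delete their last vertices and join them by an arc of $O$. The two possible arcs have lengths of different parity, so one of them gives the required path.

If both $P\cup\{z\}$ and $Q\cup\{z\}$ contained odd cycles, the two resulting paths and two vertices of $Z$ would form an obstructing cycle of even type. So we may assume that $P\cup\{z\}$ spans a bipartite graph $\Delta$. Apply Lemma~\ref{lem-layers} to $\Delta$ and $z$ to obtain a vertex $x$. Since $P$ contains an edge, $x$ is at distance $k\geq2$ from $z$ in $\Delta$. By the claim, $x$ has no neighbours outside $P$.

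The neighbours of $x$ have the same link in $\Delta$ and lie at distance $k-1$ from $z$. By the claim again, the set of neighbours outside $P$ of each of them is $Z$ if $k=2$, and is empty if $k>2$. So they have the same link in $\G$.
\end{proof}

\begin{prop}\label{prop-sufficient}
A graph with no obstructing cycle is sharp.
\end{prop}
\begin{proof}
The hypothesis passes to full subgraphs, so we induct on the number of vertices. If $\G$ has no full $2K_2$, use Proposition~\ref{prop-core}. Otherwise, if $\G$ is disconnected or has a cut vertex, use Lemma~\ref{lem-cut}. In the remaining case, use Lemmas~\ref{lem-separator} and~\ref{lem-twins}.
\end{proof}

\section{A complete answer to Question~\ref{q-which}}\label{sec-obstruct}
We now label an obstructing cycle so that the cap bound is not attained. All other edges of $\G$, including the chords, have label zero. Note that a path on $2r$ vertices with labels $m_1,\dots,m_{2r-1}$ has a connection matrix of determinant $(m_1m_3\cdots m_{2r-1})^2$.

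\begin{prop}\label{prop-odd}
A graph with an obstructing cycle of odd type is not sharp.
\end{prop}
\begin{proof}
Write the cycle as $z,p_1,\dots,p_{2g}$, where $g\geq2$ and $p_1,\dots,p_{2g}$ is a full path. Orient it cyclically. Let $\al$ have label $2$ on $(p_1,p_2)$ and $(p_{2g-1},p_{2g})$, and label $1$ on the other edges of the cycle. The submatrix of $M_\al$ on $p_1,\dots,p_{2g}$ is non-singular and the cycle has $2g+1$ vertices, so $\rk(M_\al)=2g$.

Suppose that $\gen(\al)=g$, and take multicurves $C_v\subset\Sigma_g$ as in Lemma~\ref{lem-curves}. Put $u=u_{p_1}$ and $u'=u_{p_{2g}}$. Both are primitive, since they pair to $\pm1$ with $u_z$. The classes $u_{p_2},\dots,u_{p_{2g}},u_z$ have a Gram matrix of determinant one, so they form a basis of $H_1(\Sigma_g)$. The class $u+u'$ pairs evenly with each of them. Hence
\begin{equation}\label{eq-mod2}
u\equiv u'\pmod 2 .
\end{equation}

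The classes $u_{p_1},\dots,u_{p_{2g}}$ form a rational basis. Each component of $C_{p_1}$ is orthogonal to $u_{p_1},u_{p_3},u_{p_4},\dots,u_{p_{2g}}$, because the path is full. The orthogonal complement of these $2g-1$ classes is the line through $u$. Some component $\gamma$ of $C_{p_1}$ is non-zero in homology, and is therefore primitive, so $[\gamma]=\pm u$. In the same way, some component $\gamma'$ of $C_{p_{2g}}$ has class $\pm u'$.

The curves $\gamma$ and $\gamma'$ are disjoint and their classes are independent, so their union does not separate. Thus there is a closed curve that crosses $\gamma$ once and misses $\gamma'$. This contradicts \eqref{eq-mod2}.
\end{proof}

For $g=2$ this is the class in Figure~\ref{fig-graphs}. Three vertices meet all edges of the pentagon, so Lemma~\ref{lem-torus} shows that its minimal genus is exactly three.

\begin{prop}\label{prop-even}
A graph with an obstructing cycle of even type is not sharp.
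\end{prop}
\begin{proof}
Write the two arcs as $z,p_1,\dots,p_{2r},z'$ and $z,q_1,\dots,q_{2s},z'$, with $r,s\geq1$, and orient both from $z$ to $z'$. Let $\al$ have label $2$ on $(p_1,p_2)$ and $(q_1,q_2)$, label $-1$ on $(q_{2s},z')$, and label $1$ on the other edges of the cycle. Put $g=r+s$. The submatrix of $M_\al$ on the $p_i$ and $q_j$ is non-singular. A direct check shows that
\[
2e_z+\sum_{i=1}^re_{p_{2i}}+\sum_{j=1}^se_{q_{2j}}\in\ker M_\al .
\]
Since the cycle has $2g+2$ vertices and the rank is even, $\rk(M_\al)=2g$.

Suppose that $\gen(\al)=g$, and take multicurves $C_v\subset\Sigma_g$ as in Lemma~\ref{lem-curves}. Then $H_1(\Sigma_g;\Q)$ is the orthogonal direct sum of the non-degenerate subspaces $U_P$ and $U_Q$ spanned by the $u_{p_i}$ and the $u_{q_j}$ respectively. The kernel vector gives
\[
2u_z+\sum_iu_{p_{2i}}+\sum_ju_{q_{2j}}=0,
\]
since the left-hand side is orthogonal to a basis. So the projection of $u_z$ to $U_P$ is $-\frac12\sum_iu_{p_{2i}}$. Its intersection number with $u_{z'}$ is $-\frac12$, so it is not an integral class.

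On the other hand, no $p_i$ is adjacent to a $q_j$. Hence there is a compact subsurface $R$ containing all the $C_{p_i}$ and missing all the $C_{q_j}$. The image $L$ of $H_1(R)$ in $H_1(\Sigma_g)$ contains the $u_{p_i}$ and is orthogonal to $U_Q$, so it is a lattice spanning $U_P$. As the form on $L$ is non-degenerate, $L$ is the quotient of $H_1(R)$ by the radical of its intersection form. This quotient is the first homology of the closed surface obtained by capping off $R$, so $L$ is unimodular. Therefore $H_1(\Sigma_g)=L\oplus L^\perp$, and projection to $U_P$ takes integral classes to integral classes. This is a contradiction.
\end{proof}

Propositions~\ref{prop-sufficient}, \ref{prop-odd} and~\ref{prop-even} combine to give the classification.

\begin{thmA}
A finite simple graph is sharp if and only if it has no obstructing cycle.
\end{thmA}

\begin{remark}\label{rem-algorithm}
The proof gives a polynomial time test for sharpness. If $\G$ has no full $2K_2$, check whether it contains a full pentagon, house or gem. Otherwise, split $\G$ into proper subgraphs as in Lemma~\ref{lem-cut}, or delete a vertex as in Lemma~\ref{lem-twins}, and test the resulting graphs. If neither step is possible, then $\G$ has an obstructing cycle by Lemma~\ref{lem-separator}.
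\end{remark}

\begin{thmB}
A triangle-free graph $\G$ is sharp if and only if it is distance-hereditary. In that case every class in $H_2(A_\G)$ has a minimal genus representative that is a disjoint union of tori.
\end{thmB}
\begin{proof}
Sharp graphs are distance-hereditary by Theorems A and~\ref{thm-BM}. Conversely, let $\G$ be triangle-free and distance-hereditary. A shortest odd cycle would be full and of length at least five, so $\G$ is bipartite. As long as there is an edge, Lemma~\ref{lem-layers} applied to a component provides a vertex as in Lemma~\ref{lem-twins}. By induction on the number of vertices, every class $\al$ is a sum of $\frac12\rk(M_\al)$ classes representable by a torus.
\end{proof}

\section{Classes of rank four}\label{sec-four}
In this section $\G$ is the \emph{crown graph}. It has vertices $v_1,\dots,v_N,w_1,\dots,w_N$ and edges $\{v_i,w_j\}$ for $i\neq j$. For $a\in\Z^N$, let $\al_a$ be the class with label $a_i-a_j$ on $(v_i,w_j)$. If $a$ is not constant, then the matrix $(a_i-a_j)$ has rank two, so $\rk(M_{\al_a})=4$.

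\begin{lem}\label{lem-upper}
For every $a\in\Z^N$, we have $\gen(\al_a)\leq2\lceil\sqrt N\,\rceil$.
\end{lem}
\begin{proof}
Put $n=\lceil\sqrt N\,\rceil$. Identify the indices with a subset of $\{1,\dots,n\}^2$, and extend $a$ by zero to the whole square. For $i=(s,t)$ and $j=(s',t')$,
\[
a_{s,t}-a_{s',t'}=\sum_{\tau=1}^n(a_{s,t}-a_{s,\tau})\,\delta_{\tau,t'}+\sum_{\sigma=1}^n\delta_{s,\sigma}\,(a_{\sigma,t'}-a_{s',t'}).
\]
Each of the $2n$ summands is a product of a function of $i$ and a function of $j$, and vanishes when $i=j$. So it defines a class representable by a torus, by Lemma~\ref{lem-torus}.
\end{proof}

\begin{lem}\label{lem-factor}
Let $a$ be non-constant, and put $k=3\gen(\al_a)-3$. Then there are vectors $x_1,\dots,x_N,y_1,\dots,y_N\in\Z^k$ such that $x_i^Ty_j=a_i-a_j$ for all $i,j$, and $x_i$ and $y_i$ have disjoint supports for each $i$.
\end{lem}
\begin{proof}
We have $g=\gen(\al_a)\geq2$ by \eqref{eq-cap}. Take multicurves on $\Sigma_g$ as in Lemma~\ref{lem-curves}. The $C_{v_i}$ are pairwise disjoint, so their essential components are isotopic, up to orientation, to curves $\gamma_1,\dots,\gamma_l$ in distinct isotopy classes, with $l\leq k$. Let $(x_i)_s$ be the signed number of components of $C_{v_i}$ isotopic to $\gamma_s$, and let $(y_j)_s=\gamma_s\cdot u_{w_j}$. Set the remaining $k-l$ coordinates to zero. Then $x_i^Ty_j=u_{v_i}\cdot u_{w_j}=a_i-a_j$. If $(x_i)_s\neq0$, then a curve isotopic to $\gamma_s$ misses $C_{w_i}$, so $(y_i)_s=0$.
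\end{proof}

\begin{exam}
If $x_i$ and $x_j$ have the same support, then $a_i-a_j=x_i^Ty_j=0$. So for $a=(1,2,\dots,N)$ we have $N\leq2^k$, that is, $\gen(\al_a)\geq1+\frac13\log_2N$. This already answers Question~\ref{q-far}. A generic choice of $a$ gives a much larger genus.
\end{exam}

\begin{thmC}
For each $N\geq2$, there are a bipartite graph $\G$ with $2N$ vertices and a class $\al\in H_2(A_\G)$ with $\rk(M_\al)=4$ such that, for all integers $m\neq0$,
\[
\tfrac13\bigl(2\sqrt N+1\bigr)\leq\gen(m\al)\leq 2\lceil\sqrt N\,\rceil .
\]
\end{thmC}
\begin{proof}
Call $a\in\C^N$ \emph{$k$-special} if there are a linear subspace $U\subseteq\C^k\oplus\C^2$ and subsets $J_1,\dots,J_N$ of $\{1,\dots,k\}$ with the following property: for each $i$, the projection of $U\cap(\C^{J_i}\oplus\C^2)$ to $\C^2$ is the line spanned by $(a_i,1)$. This condition is invariant under non-zero rescaling of $a$.

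Fix the sets $J_i$ and the dimension $d$ of $U$. The pairs $(U,a)$ with this property form a constructible set, and $U$ determines $a$. So this set has dimension at most that of the Grassmannian, which is $d(k+2-d)\leq\frac14(k+2)^2$. Consequently, the vectors that are $k$-special for some $k$ with $(k+2)^2<4N$ lie in a proper algebraic subset of $\C^N$. Choose a non-constant $a\in\Z^N$ outside this subset, and let $\al=\al_a$. Then $m\al=\al_{ma}$, so the upper bound is Lemma~\ref{lem-upper}.

For the lower bound, let $b=ma$ and $k=3\gen(\al_b)-3$, and apply Lemma~\ref{lem-factor} to $b$. Let $J_i$ be the support of $x_i$, and let $U$ be spanned by the vectors $(x_i,b_i,1)$. Every $(x,p,q)\in U$ satisfies
\[
x^Ty_j=p-b_jq\qquad\text{for all }j,
\]
because the spanning vectors do. If $x$ is supported in $J_i$, then $x^Ty_i=0$, and so $p=b_iq$. Since $(x_i,b_i,1)\in U$, this shows that $b$ is $k$-special. Hence so is $a$. Therefore $k+2\geq2\sqrt N$, which is the required bound.
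\end{proof}

\section{Two examples concerning tori}\label{sec-examples}

\begin{exam}\label{ex-product}
Let $\G$ be the complete tripartite graph with parts $\{x_1,x_2\}$, $\{y_1,y_2\}$ and $\{z_1,z_2\}$, so that $A_\G=F_2\times F_2\times F_2$. This group has no hyperbolic surface subgroup. Indeed, such a subgroup of a direct product projects injectively to a factor \cite[Section 5]{CSS}, and subgroups of $F_2$ are free.

Let $e_1,e_2,f_1,f_2$ be a symplectic basis of $\Lambda=\Z^4$, with $e_i\cdot f_j=\delta_{i,j}$. Put
\begin{equation}\label{eq-vectors}
u_{x_i}=e_i,\qquad u_{y_i}=f_i,\qquad u_{z_1}=e_1+f_2,\qquad u_{z_2}=e_2+f_1 .
\end{equation}
The two vectors of each part are orthogonal, so the Gram matrix is the connection matrix of a class $\al$. It has rank four, and $\gen(\al)=2$ by Theorem A.

Suppose that $\al$ is representable by a disjoint union of two tori. Lemma~\ref{lem-curves} gives classes with the same Gram matrix in the first homology of this surface. Those of the $x_i$ and $y_i$ form a symplectic basis, so we may identify the homology with $\Lambda$ in such a way that \eqref{eq-vectors} holds. The two tori give an orthogonal splitting $\Lambda=\Lambda_1\oplus\Lambda_2$ into unimodular lattices of rank two.

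Let $E$, $F$ and $H$ be the spans of the vectors of the three parts. Each is a direct summand of $\Lambda$ of rank two. Each projects to a subgroup of rank at most one in $\Lambda_j$, because disjoint curves on a torus have proportional classes. So each is the direct sum of its intersections with $\Lambda_1$ and $\Lambda_2$, and these intersections have rank one. Since $\Lambda=E\oplus F$, it follows that $\Lambda_1=(E\cap\Lambda_1)\oplus(F\cap\Lambda_1)$.

Let $su_{z_1}+tu_{z_2}$ generate $H\cap\Lambda_1$, so that $s$ and $t$ are coprime. Its components $se_1+te_2\in E$ and $tf_1+sf_2\in F$ are primitive and lie in $\Lambda_1$. They therefore form a basis of $\Lambda_1$. But their intersection number is $2st\neq\pm1$, a contradiction.
\end{exam}

\begin{exam}\label{ex-hexagon}
Let $\G$ be the hexagon. Take four copies of a hexagonal disc with sides numbered $1,\dots,6$, and index the copies by $(\Z/2)^2$. Glue copy $h$ to copy $h+(1,0)$ along the odd sides, and to copy $h+(0,1)$ along the even sides. The result is orientable, with six vertices, twelve edges and four faces, so it is $\Sigma_2$. The sides numbered $i$ form a simple closed curve $C_i$. Cyclically consecutive curves cross exactly once, and the other pairs are disjoint. After orienting the curves, we obtain from Lemma~\ref{lem-curves} a class $\al$ with label $\pm1$ on all six edges.

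The support of a non-trivial class representable by a torus is a complete multipartite graph \cite[Theorem D]{BKM}, and so has at most two edges in the hexagon. Hence $\al$ is not representable by two or fewer tori, and $\gen(\al)=2$.

The representative can be taken to be the cubical map from the dual square complex to $\Sal_\G$. The link of each vertex of this complex is a hexagon with one vertex of each label, and it embeds as a full subcomplex of the link in $\Sal_\G$. A cubical map of non-positively curved cube complexes with this property is a local isometry, and hence is $\pi_1$-injective \cite{CW}.
\end{exam}

Examples~\ref{ex-product} and~\ref{ex-hexagon} prove the two parts of Theorem D.

\begin{thebibliography}{GVS96}
\bibitem[BM86]{BM} H.-J. Bandelt and H. M. Mulder, \emph{Distance-hereditary graphs}, J. Combin. Theory Ser. B \textbf{41} (1986), 182--208.
\bibitem[BKM23]{BKM} R. Boyd, T. Kastenholz and J. P. Mutanguha, \emph{The minimal genus problem for right angled Artin groups}, Geom. Dedicata \textbf{217} (2023); arXiv:2108.02914.
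\bibitem[CSS08]{CSS} J. Crisp, M. Sageev and M. Sapir, \emph{Surface subgroups of right-angled Artin groups}, Internat. J. Algebra Comput. \textbf{18} (2008), 443--491.
\bibitem[CW04]{CW} J. Crisp and B. Wiest, \emph{Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups}, Algebr. Geom. Topol. \textbf{4} (2004), 439--472.
\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem[FRT12]{FRT} S. Fiorini, T. Rothvo\ss\ and H. R. Tiwary, \emph{Extended formulations for polygons}, Discrete Comput. Geom. \textbf{48} (2012), 658--668.
\bibitem[GVS96]{GVS} D. A. Gregory, K. N. Vander Meulen and B. L. Shader, \emph{Skew rank decompositions}, Linear Algebra Appl. \textbf{244} (1996), 123--154.
\bibitem[JM97]{JM} C. R. Johnson and J. Miller, \emph{Rank decomposition under combinatorial constraints}, Linear Algebra Appl. \textbf{251} (1997), 97--104.
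\bibitem[Sei74]{Seinsche} D. Seinsche, \emph{On a property of the class of $n$-colorable graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 191--193.
\bibitem[SDS89]{SDS} H. Servatius, C. Droms and B. Servatius, \emph{Surface subgroups of graph groups}, Proc. Amer. Math. Soc. \textbf{106} (1989), 573--578.
\bibitem[Shi16]{Shitov} Y. Shitov, \emph{Euclidean distance matrices and separations in communication complexity theory}, arXiv:1607.08097.
\end{thebibliography}

\end{document}
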